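\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\ceil}[1]{\left\lceil {#1} \right\rceil}
\newcommand{\floor}[1]{\left\lfloor {#1} \right\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textnormal{\textsc{opt}}}
\newcommand{\vbp}{\textnormal{\textsc{vbp}}}
\newcommand{\mvbp}{\textnormal{\textsc{mvbp}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ta}{\tilde a}
\renewcommand{\paragraph}[1]{\medskip\par\noindent\textbf{#1} }

\begin{document}

\title{\textbf{The Approximation Threshold of Vector Bin Packing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
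In \emph{vector bin packing}, vectors from $[0,1]^D$ are to be packed into
as few unit bins as possible. For constant $D$, the ratio $\ln D+O(1)$ has
been achievable for over twenty years, while the best lower bound is
$c\ln D$ for an unspecified constant $c>0$. We prove that the problem is
NP-hard to approximate within $\ln D-O(\ln\ln D)$, even asymptotically. Thus
the known algorithms, including the one for the multiple-choice variant, are
optimal up to lower-order terms.

The hard instances use exponentially small numbers, and we show that such
high precision accounts for half of the ratio. If the sizes have a
polynomially bounded common denominator, we can pack them into
$(\frac12\ln D+O(1))\opt+\mathrm{polylog}\,n$ bins in polynomial time, and
the constant $\frac12$ is best possible unless $\mathrm P=\mathrm{NP}$. More
generally, if all sizes are at most $\alpha$, the threshold is
$\ln D/\ceil{1/\alpha}$ for arbitrary precision and
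$\ln D/(\floor{1/\alpha}+1)$ for polynomial precision, in both cases up to an
additive $O(\ln\ln D)$.
\end{abstract}

\section{Introduction}

Classical bin packing can be approximated asymptotically as well as one
likes~\cite{FerLue81}. This is no longer true when every item consumes $D$
different resources and a bin has a separate capacity for each. This
\emph{vector} version is the usual model for placing jobs on servers, where
processor time, memory and bandwidth cannot be traded for one another. The
basic question about it is how much each additional resource costs us in
approximation.

Specifically, in \emph{vector bin packing} (\vbp, defined formally in
Section~\ref{Sec:def}) we must partition $n$ vectors from $[0,1]^D$ into the
fewest parts whose sums are at most $1$ in every dimension. We regard $D$ as
a constant. Since the work of Chekuri and Khanna~\cite{CheKha04}, the best
guarantees for large $D$ have had the form $\ln D+O(1)$. Patt-Shamir and
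Rawitz~\cite{PR09} obtained a guarantee of this form even for
\emph{multiple-choice} vector bin packing (\mvbp), where an item may be taken
in one of several incarnations and there are several bin types. On the other
side, it was long open whether the ratio must grow with $D$ at all
(see~\cite{CKPT17}). Sandeep~\cite{Sandeep21} showed that it must be
$\Omega(\log D)$. This left open whether $\ln D$ is the right answer, as
$\ln n$ is for set cover~\cite{Feige98}.

Let us explain the obstacle. Set cover with sets of size $k$ is hard to
approximate within about $\ln k$~\cite{Trevisan01}, so it is natural to encode
a set system by vectors, with the sets as the feasible bins. An encoding in
$k^c$ dimensions yields only $\frac1c\ln D$, so we can afford just
$k^{1+o(1)}$ dimensions. But a bin with $k$ items contains about $k^2$ pairs
whose compatibility has to be checked, and spending a dimension on each pair
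already loses a factor of two. The obstacle is real. We show that this factor
is lost by every reduction that produces polynomially bounded numbers, and by
every reduction whose sizes stay bounded away from~$1$ (under standard
complexity assumptions).

\subsection{Our Results}

Our main result is that for every sufficiently large constant $D$, it is
NP-hard to approximate \vbp\ within
\[
\ln D-O(\ln\ln D)~.
\]
The reduction is deterministic, and the bound holds even if $o(n)$ extra bins
are allowed. Hence the best ratio achievable in polynomial time is
$(1+o(1))\ln D$ unless $\mathrm P=\mathrm{NP}$, both for \vbp\ and for \mvbp\
in the setting of~\cite{PR09}.

We also determine how the threshold depends on the largest size $\alpha$ and
on the precision of the input. We say that the precision is polynomial if all
sizes are multiples of $1/W$ for some integer $W=n^{O(1)}$. The thresholds are
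as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & arbitrary precision & polynomial precision\\ \hline
all instances & $\ln D$ & $\frac12\ln D$\\
sizes at most $\alpha$ & $\ln D/\ceil{1/\alpha}$ & $\ln D/(\floor{1/\alpha}+1)$
\end{tabular}
\end{center}
For each entry $\rho$, the ratio $\rho-O(\ln\ln D)$ is NP-hard to achieve,
even with $o(n)$ extra bins (Theorem~\ref{The:main}), and the ratio
$\rho+O_\alpha(1)$ is achieved by a deterministic polynomial-time algorithm
(Theorem~\ref{The:upper}). The algorithm uses $O(1)$ extra bins in the first
column and $O(\log^D n)$ extra bins in the second. The upper bound in the top
left entry is the known one. For example, the threshold drops from $\ln D$ to
$\frac12\ln D$ as soon as no item takes more than $99\%$ of any resource. The
same table describes, unconditionally, the integrality gap of the
configuration linear program.

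On the way we prove that set cover with sets of size $k$ remains NP-hard to
approximate within $\ln k-O(\ln\ln k)$ when any two sets share at most one
element. Our results concern large $D$. They do not determine the
second-order term, and they give nothing new for $D=2$.

\subsection{Related Work}

The scheme of Fernandez de la Vega and Lueker~\cite{FerLue81} gives the
asymptotic ratio $D+\eps$ for \vbp. Chekuri and Khanna~\cite{CheKha04}
obtained the first logarithmic ratio. Bansal, Caprara and
Sviridenko~\cite{BCS09} reached $\ln D+1+\eps$ by sampling from the
configuration program and packing the remaining items separately. Our
algorithm follows their framework. Patt-Shamir and Rawitz~\cite{PR09} adapted
it to obtain $\ln 2D+3$ for weighted \mvbp\ with $O(\log n)$ bin types.
Bansal, Eli\'a\v{s} and Khan~\cite{BEK16} improved the ratio for small $D$.
Kulik, Mnich and Shachnai~\cite{KMS23} obtained $\frac43+\eps$ for $D=2$, and
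$\ln D+1-\chi(D)+\eps$ in general, where $\chi(D)$ is positive and bounded.

As for hardness, there is no asymptotic scheme for
$D=2$~\cite{Woeginger97,Ray21}, and when $D$ is part of the input \vbp\
contains graph coloring~\cite{CheKha04}. The work closest to ours is that of
Sandeep~\cite{Sandeep21}. He starts from the $\Omega(\log k)$ hardness of set
cover with intersections of size at most one, which goes back to Kumar, Arya
and Ramesh~\cite{KAR00}, and embeds such systems in $k^{O(1)}$ dimensions. We
keep his two-step plan. Each of his steps loses a constant factor, and we
replace both.

Our first step uses the partition systems of Lund and
Yannakakis~\cite{LY94} and Feige~\cite{Feige98}, analyzed along the lines of
Trevisan~\cite{Trevisan01} and Moshkovitz~\cite{Moshkovitz15}. Removing short
cycles by copying and random sparsification is a well-known device, see,
e.g.,~\cite{FV98,Kun13,GL17}. We need a deterministic version that increases
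the set size only by a polylogarithmic factor. Our second step represents the
cliques of a graph by few linear inequalities, a question introduced by
Chv\'atal and Hammer~\cite{CH77}. Francis, Majumder and Mathew~\cite{FMM22}
bound the number of inequalities nearly linearly in the maximum degree. We
give a direct construction, in the style of F\"uredi and Kahn~\cite{FK86},
that also controls the sizes and the precision.

For vector knapsack, Doron-Arad, Kulik and Manurangsi~\cite{DKM24} showed
that rounding both the sizes and their complements geometrically loses only a
factor $O(\sqrt D)$. Our rounding for bounded precision is based on their
idea. Factors of the form $D^{1/b}$ for items of bounded size are familiar
from packing integer programs~\cite{Srinivasan99} and from online
\vbp~\cite{ACKS13}.

\subsection{Paper Organization}

Section~\ref{Sec:def} defines the problems. Section~\ref{Sec:cover} proves the
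hardness of linear set cover, from which Section~\ref{Sec:hard} derives the
lower bounds for \vbp. Section~\ref{Sec:alg} contains the matching algorithms.

\section{Problem Statements}
\label{Sec:def}

We write $[n]=\set{1,\ldots,n}$. The dimension $D$ and the rational number
$\alpha\in(0,1]$ are constants.

\paragraph{Vector Bin Packing} (\vbp).
\begin{description}\setlength{\itemsep}{0pt}
\item[\textit{Instance:}] A set $I$ of $n$ items. Item $i$ has a rational size
  $a_{id}\in[0,1]$, written in binary, in each dimension $d\in[D]$.
\item[\textit{Solution:}] A partition of $I$ into \emph{configurations}, which
  are sets $C$ with $\sum_{i\in C}a_{id}\le1$ for all $d$.
\item[\textit{Goal:}] Minimize the number of parts (bins).
\end{description}
This is the case of \mvbp\ with one incarnation per item and one bin type. An
instance is \emph{$\alpha$-bounded} if all $a_{id}\le\alpha$. It has
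\emph{precision $W$}, for an integer $W\ge2$, if all $a_{id}$ are multiples of
$1/W$. We denote the optimum by $\opt$, and we let $\opt^*\le\opt$ be the
value of the \emph{configuration program}, which has a variable for each
configuration:
\begin{equation}
\min\Big\{\sum_C x_C ~:~ \sum_{C\ni i}x_C\ge1~~\forall i\in I,~~x\ge0\Big\}~.
\tag{P}\label{LP}
\end{equation}

\paragraph{Linear Set Cover.}
\begin{description}\setlength{\itemsep}{0pt}
\item[\textit{Instance:}] An indexed family of subsets of a ground set $I$
  that is \emph{linear}: two distinct elements lie together in at most one
  set.
\item[\textit{Solution:}] A subfamily whose union is $I$.
\item[\textit{Goal:}] Minimize the number of sets in the subfamily.
\end{description}
The family is a \emph{$(k,\Delta)$-system} if each set has at most $k$
elements and each element lies in at most $\Delta$ sets (possibly none). Two
distinct elements are \emph{adjacent} if some set contains both.

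\paragraph{Label Cover.}
\begin{description}\setlength{\itemsep}{0pt}
\item[\textit{Instance:}] A simple bipartite graph $(U,V,E)$, with all degrees
  equal to $K$ in $V$ and to $K'$ in $U$, and a map $\pi_{uv}:[s]\to[s']$ for
  each edge $uv$.
\item[\textit{Solution:}] Labels $\ell(u)\in[s]$ for $u\in U$ and
  $\ell(v)\in[s']$ for $v\in V$.
\item[\textit{Goal:}] Maximize the fraction of \emph{satisfied} edges, those
  with $\pi_{uv}(\ell(u))=\ell(v)$. The maximum is the \emph{value} of the
  instance.
\end{description}
The only hardness result we use is the following standard consequence of the
PCP theorem and parallel repetition, applied to the regular formulas
of~\cite{Feige98}.

\begin{theorem}[\cite{ALMSS98,Raz98,Feige98}]
\label{The:LC}
There is an integer $c_0\ge4$ such that for every $\eps\in(0,\frac12)$ there
are $K,K',s,s'\le\eps^{-c_0}$ for which it is NP-hard to distinguish Label
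Cover instances of value $1$ from those of value at most $\eps$.
\end{theorem}

We use the Chernoff bound in the form $\Pr[Y\ge R]\le2^{-R}$, valid for
binomial $Y$ and $R\ge6\,\E Y$.

\section{Linear Set Cover}
\label{Sec:cover}

In this section we construct linear set systems with gap $t$ in which the sets
have size $e^t\,t^{O(1)}$ and each element lies in $t^{O(1)}$ sets.

The usual reduction from Label Cover has a set for each $u\in U$ and label
$a$. It has an element for each $v\in V$ and each map $\varphi$ that sends
every label of $v$ to a neighbor of $v$. The resulting sets have large
intersections. We therefore make $M$ copies of each set, and let an element
also choose one copy of each set around $v$. Then we keep only a sparse sample
of the elements. The same few samples, of constant size, are used at all the
vertices $v$, and this makes the reduction deterministic.

Fix an integer $t\ge2$ and put
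\[
\eps=\frac1{2(t+2)^4}~,\qquad \Delta=t^{18c_0}~,\qquad
\mu_0=\frac{e^{-(t+2)}}{2(t+1)}~,\qquad
m=\ceil{\frac{8\Delta^3t}{\mu_0}}~,\qquad k=6\Delta m~.
\]
Thus $k=e^t\,t^{O(1)}$. We consider Label Cover instances with fixed
parameters $K,K',s,s'\le\eps^{-c_0}$. Since $1/\eps\le t^9$, both $Ks$ and
$KK'$ are at most $\Delta$.

\subsection{Sparse Samples}

Let $Z=[K]\times[s]$ be the set of \emph{slots}, so that $|Z|\le\Delta$. Given
$M$, a \emph{probe} is a pair $(\varphi,g)$ of maps $\varphi:[s']\to[K]$ and
$g:Z\to[M]$. Let $\pi:Z\to[s']$ and $X\subseteq Z\times[M]$. The probe
\emph{escapes} $(\pi,X)$ if there is no slot $z=(j,a)$ with
\[
\varphi(\pi(z))=j \qquad\text{and}\qquad (z,g(z))\in X~.
\]
Let $\mu(\pi,X)$ be the probability that a uniformly random probe escapes
$(\pi,X)$.

\begin{lemma}
\label{Lem:probes}
There are an integer $M$ and lists $F_1,\ldots,F_\Delta$, each of at most $mM$
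probes, with the following properties.
\begin{enumerate}
\item[(a)] For all $z\in Z$ and $x\in[M]$, each list has at most $6m$ entries
  with $g(z)=x$.
\item[(b)] For two different entries $(\varphi,g)$ and $(\varphi',g')$, of the
  same list or of different lists, there are no slots $z_1\ne z_2$ and
  $z_1'\ne z_2'$ with $g(z_1)=g'(z_1')$ and $g(z_2)=g'(z_2')$.
\item[(c)] For all $\pi$ and $X$, each list has at least
  $(\frac m2\mu(\pi,X)-3\Delta)M$ entries that escape $(\pi,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fill each list with $mM$ independent uniform probes, where $M$ is large
compared with all the other parameters.

Fix a list and a pair $(\pi,X)$. Let $\mu=\mu(\pi,X)$, and let $Y$ be the
number of entries that escape. Then
$\E\,2^{-Y}=(1-\mu/2)^{mM}\le2^{-\mu mM/2}$. By Markov's inequality,
\[
\Pr[Y\le\mu mM/2-2\Delta M]\le2^{-2\Delta M}~.
\]
There are at most $\Delta\,(s')^\Delta\,2^{\Delta M}$ choices of the list and
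the pair. So for large $M$, with probability at least $\frac34$ none of these
events occurs.

Now mark every entry that takes part in a violation of (b). Two given entries
and four given slots form a violation with probability $M^{-2}$. Hence the
expected number of marked entries is at most
$(\Delta mM)^2\Delta^4M^{-2}=\Delta^6m^2$, which does not depend on $M$. Also
mark an entry if, for some slot $z$, at least $6m$ other entries of its list
have the same value of $g(z)$. By the Chernoff bound and $m\ge\Delta$, the
expected number of these is at most
$\Delta mM\cdot\Delta2^{-6m}\le m^32^{-6m}M\le M/8$. So for large $M$, with
probability at least $\frac34$ at most $M$ entries are marked.

Take an outcome in which both good events hold, and delete the marked entries.
\end{proof}

The number $M$ and the lists do not depend on the input. The reduction can
find them by exhaustive search in constant time.

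\subsection{The Reduction}

Let a Label Cover instance be given. Greedily find a coloring
$\chi:V\to[\Delta]$ in which vertices with a common neighbor have different
colors. This is possible because $K(K'-1)<\Delta$. For $v\in V$, let
$u_1(v),\ldots,u_K(v)$ be its neighbors, and define $\pi_v:Z\to[s']$ by
$\pi_v(j,a)=\pi_{u_j(v)v}(a)$. The set system is as follows.
\begin{itemize}
\item There is a set $S(u,a,x)$ for all $u\in U$, $a\in[s]$ and $x\in[M]$.
\item There is an element $(v,f)$ for every $v\in V$ and every entry
  $f=(\varphi,g)$ of $F_{\chi(v)}$.
\item This element belongs to $S(u_j(v),a,g(j,a))$ for each slot $(j,a)$ with
  $\varphi(\pi_v(j,a))=j$, and to no other set.
\end{itemize}
Let $N=|U|M$. For a family $\cX$ of sets and $v\in V$, put
\[
X_v=\set{((j,a),x) ~:~ S(u_j(v),a,x)\in\cX}~.
\]
Then $\cX$ leaves $(v,f)$ uncovered exactly when $f$ escapes $(\pi_v,X_v)$.

\begin{lemma}
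\label{Lem:escape}
If the Label Cover instance has value at most $\eps$ and $|\cX|\le tN$, then
the average of $\mu(\pi_v,X_v)$ over $v\in V$ is at least $\mu_0$.
\end{lemma}
\begin{proof}
Choose $x(u,a)\in[M]$ uniformly and independently for all $u$ and $a$, and let
$L_u=\set{a:S(u,a,x(u,a))\in\cX}$. Then $\E\sum_u|L_u|=|\cX|/M\le t|U|$. For
$v\in V$, let $t_v$ be the average of $|L_u|$ over the neighbors $u$ of $v$.
For $y\in[s']$, let $p_{vy}$ be the fraction of these neighbors with
$y\in\pi_{uv}(L_u)$. Clearly $\sum_yp_{vy}\le t_v$.

For fixed $v$, the map $g(j,a)=x(u_j(v),a)$ is uniformly distributed. The
probe $(\varphi,g)$ escapes exactly when, for every $y$, the neighbor
$u=u_{\varphi(y)}(v)$ has $y\notin\pi_{uv}(L_u)$. Therefore
\begin{equation}
\label{Eq:product}
\mu(\pi_v,X_v)=\E\prod_{y\in[s']}(1-p_{vy})~.
\end{equation}

Let $\eta=1/(t+2)$. Call $v$ \emph{light} if $t_v\le t+1$, and
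\emph{agreeing} if $p_{vy}\ge\eta$ for some $y$. Let $v$ be uniformly random
as well. Since the graph is biregular, $\E\,t_v\le t$. So $v$ is light with
probability at least $1/(t+1)$.

Fix the sets $L_u$ for the moment. Label each agreeing $v$ by some $y$ with
$p_{vy}\ge\eta$. Label each $u$ with $L_u\neq\emptyset$ by a random member of
$L_u$, and label the other vertices arbitrarily. Suppose that $v$ is light and
agreeing, and let $A$ be the set of its neighbors with
$\ell(v)\in\pi_{uv}(L_u)$. By the Cauchy--Schwarz inequality, the expected
fraction of satisfied edges at $v$ is at least
\[
\frac1K\sum_{u\in A}\frac1{|L_u|}~\ge~\frac{|A|^2}{K^2\,t_v}
~\ge~\frac{\eta^2}{t+1}~.
\]
Hence, whatever the sets $L_u$ are, the fraction of $V$ that is light and
agreeing is at most $\eps(t+1)/\eta^2\le\frac1{2(t+1)}$.

It follows that with probability at least $\frac1{2(t+1)}$, the vertex $v$ is
light and not agreeing. Since $1-p\ge e^{-p/(1-\eta)}$ for $0\le p\le\eta$,
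the product in~\eqref{Eq:product} is then at least
$e^{-(t+1)/(1-\eta)}=e^{-(t+2)}$.
\end{proof}

\begin{theorem}
\label{The:cover}
For every integer $t\ge2$ there are $k=e^t\,t^{O(1)}$ and
$t\le\Delta=t^{O(1)}$ such that, given an integer $N$ and a linear
$(k,\Delta)$-system with at most $kN$ elements, it is NP-hard to distinguish
between the following cases.
\begin{description}\setlength{\itemsep}{0pt}
\item[\textit{Yes:}] Some $N$ sets cover all the elements.
\item[\textit{No:}] Every family of at most $tN$ sets leaves more than
  $\Delta^2tN$ elements uncovered.
\end{description}
\end{theorem}
\begin{proof}
Apply the construction above to the instances of Theorem~\ref{The:LC}. Since
$|V|K=|U|K'$, we have $|U|/\Delta\le|V|\le\Delta|U|$. So there are at most
$|V|mM\le kN$ elements. An element lies in at most one set per slot, hence in
at most $\Delta$ sets. By Lemma~\ref{Lem:probes}(a), the set $S(u,a,x)$ has at
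most $6m$ elements for each of the $K'$ neighbors of $u$, hence at most $k$
elements.

Suppose that distinct elements $(v,f)$ and $(v',f')$ lie in two common sets.
Then $v$ and $v'$ have a common neighbor, so either $v=v'$ or
$\chi(v)\ne\chi(v')$. In both cases $f$ and $f'$ are different entries. The
two sets come from two different slots of $f$ and from two different slots of
$f'$. Comparing the copy indices of the sets, we get a violation of
Lemma~\ref{Lem:probes}(b). Thus the system is linear.

Suppose that a labeling $\ell$ satisfies all edges. Take the $N$ sets
$S(u,\ell(u),x)$. Given an element $(v,(\varphi,g))$, let
$j=\varphi(\ell(v))$ and $a=\ell(u_j(v))$. Then $\pi_v(j,a)=\ell(v)$, so the
element lies in the chosen set $S(u_j(v),a,g(j,a))$.

Finally, suppose that the value is at most $\eps$. By
Lemmas~\ref{Lem:probes}(c) and~\ref{Lem:escape}, a family of at most $tN$ sets
leaves at least
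\[
|V|M\Big(\frac{m\mu_0}2-3\Delta\Big)~\ge~\frac N\Delta\,(4\Delta^3t-3\Delta)
~>~\Delta^2tN
\]
elements uncovered.
\end{proof}

Adding all singletons keeps the system linear and ensures that a cover exists,
and in the No case a cover still needs more than $tN$ sets. So Linear Set
Cover with sets of size at most $k$ is NP-hard to approximate within
$\ln k-O(\ln\ln k)$.

\section{Hardness of Vector Bin Packing}
\label{Sec:hard}

We now turn elements into items. It will be enough to force the items of a bin
to be pairwise adjacent. We do this by comparing ranks. If an item nearly
fills some dimension, and sizes are spread over exponentially many orders of
magnitude, then that one dimension compares the item with \emph{all} the other
items in its bin. This is how we avoid paying for pairs.

\subsection{Cliques and Rankings}

Fix a linear $(k,\Delta)$-system on a set $I$ of $n$ elements, where
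$k,\Delta\ge2$ are constants. The first lemma is a weak form of a theorem of
Deza~\cite{Deza74}.

\begin{lemma}
\label{Lem:clique}
If $C$ consists of more than $\Delta^2$ pairwise adjacent elements, then $C$
is contained in a set of the system.
\end{lemma}
\begin{proof}
Fix $v\in C$. The at most $\Delta$ sets through $v$ cover $C$, so one of them,
$S$, contains $v$ and at least $\Delta$ other elements of $C$. Suppose that
$u\in C\setminus S$. By linearity, each set through $u$ contains at most one
element of $S$. So $u$ is adjacent to at most $\Delta$ elements of $S$, a
contradiction.
\end{proof}

The adjacency graph has maximum degree less than $k\Delta$. Greedily partition
$I$ into \emph{classes} $I_1,\ldots,I_{k\Delta}$ of pairwise non-adjacent
elements. A set of the system has at most one element in each class, so an
element has at most $\Delta$ neighbors in each class. A \emph{ranking} is a
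bijection $r:I\to[n]$. For $u\notin I_p$, let $r^p(u)$ be the smallest rank of
a neighbor of $u$ in $I_p$, or $n+1$ if there is none. Thus
\begin{equation}
\label{Eq:adjacent}
r^p(u)\le r(v)\qquad\text{whenever $v\in I_p$ is adjacent to $u$.}
\end{equation}
A few rankings give the converse.

\begin{lemma}
\label{Lem:rank}
We can find in polynomial time $h=O(\Delta^2\log(k\Delta))$ rankings such
that, whenever $v\in I_p$ and $u\notin I_p$ are not adjacent, one of the
rankings has $r^p(u)>r(v)$.
\end{lemma}
\begin{proof}
Let $Q=(k\Delta)^2$. Greedily find $\psi:I\to[Q]$ such that distinct elements
with a common neighbor have different colors. Consider a color $y$ and a set
$Y$ of at most $\Delta$ other colors. There are at most $Q^{\Delta+1}$ such
pairs. A random subset of $[Q]$ of density $1/(\Delta+1)$ contains $y$ and
avoids $Y$ with probability at least $1/(e(\Delta+1))$. By the union bound,
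some family of $\ceil{e(\Delta+1)^2\ln Q}+1$ subsets has such a member for
every pair $(y,Y)$. We find one in constant time.

Each member $H$ of the family gives two rankings. Both place the elements with
color in $H$ before all the others. One lists them in a fixed order, and the
other in the reverse order.

Let $u$ and $v$ be as in the statement. The neighbors of $u$ in $I_p$ have
distinct colors, so at most one of them, say $w$, has color $\psi(v)$. Note
that $w\neq v$. Choose $H$ that contains $\psi(v)$ and avoids the colors of the
other neighbors of $u$ in $I_p$. Both rankings of $H$ place $v$ before those
neighbors, and one of them also places $v$ before $w$.
\end{proof}

\subsection{From Set Systems to Vectors}

\begin{lemma}
\label{Lem:embed}
Let $b\le\Delta$ be a positive integer, and suppose that (i)
$\alpha\ge1/b$, or (ii) $\alpha>1/b$. In polynomial time we can give the
elements $\alpha$-bounded sizes in at most $(k\Delta)^bh$ dimensions, with
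precision $O(n)$ in case (ii), so that:
\begin{itemize}
\item every set of the system is a configuration, and
\item every configuration with more than $\Delta^2$ items is contained in a
  set of the system.
\end{itemize}
\end{lemma}
\begin{proof}
Below, $P$ ranges over the $b$-element subsets of $[k\Delta]$, and $r$ ranges
over the rankings of Lemma~\ref{Lem:rank}. We write $I_P=\bigcup_{p\in P}I_p$.

\emph{Case (i).} Let $\omega=(2k)^{-(n+2)}/(b(b+1))$. There is a dimension for
each triple $(P,p,r)$ with $p\in P$. The size of item $i$ in this dimension is
\[
\begin{cases}
1/b-k\,(2k)^{r(i)}\,\omega & \text{if } i\in I_p~,\\
1/b & \text{if } i\in I_P\setminus I_p~,\\
(2k)^{r^p(i)}\,\omega & \text{if } i\notin I_P~.
\end{cases}
\]
These numbers have $O(n)$ bits. Since $k(2k)^{n+1}\omega=\frac1{2b(b+1)}$, all
sizes are at most $1/b$, and the items of $I_P$ have size more than
$\frac1{b+1}$.

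Let $S$ be a set of the system. If $S$ contains an item $v\in I_p$, then
by~\eqref{Eq:adjacent} each of its fewer than $k$ items outside $I_P$ has size
at most $(2k)^{r(v)}\omega$. As $S$ has at most $b$ items in $I_P$, its load is
at most $1$. If $S$ misses $I_p$, its load is at most
$\frac{b-1}b+k(2k)^{n+1}\omega\le1$.

\emph{Case (ii).} Here $b\ge2$. Let $\lambda=\ceil{1/(\alpha-1/b)}$ and
$\omega=1/(\lambda b(b+1)(n+1))$. There is a dimension for each tuple
$(P,p,q,r)$ with distinct $p,q\in P$. The size of item $i$ in this dimension
is
\[
\begin{cases}
1/b-r(i)\,\omega & \text{if } i\in I_p~,\\
1/b+r^p(i)\,\omega & \text{if } i\in I_q~,\\
1/b & \text{if } i\in I_P\setminus(I_p\cup I_q)~,\\
0 & \text{if } i\notin I_P~.
\end{cases}
\]
The precision is $1/\omega=O(n)$, all sizes are at most $\alpha$, and again the
items of $I_P$ have size more than $\frac1{b+1}$. If a set of the system meets
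all $b$ classes of $P$, its load is at most $1$ by~\eqref{Eq:adjacent}.
Otherwise its load is at most $\frac{b-1}b+(n+1)\omega\le1$.

\emph{Large configurations.} In either case, let $C$ be a configuration with
$|C|>\Delta^2\ge b$. It has at most $b$ items in each $I_P$. Hence it has at
most one item in each class, since two items of one class and any $b-1$ other
items would lie in a common $I_P$.

Suppose that distinct items $v\in C\cap I_p$ and $u\in C\cap I_q$ are not
adjacent. Take a ranking with $r^p(u)>r(v)$. In case (i), let $P$ consist of
$p$ and the classes of $b-1$ items of $C\setminus\set{u,v}$. Then $q\notin P$,
and the load of $C$ in dimension $(P,p,r)$ is at least
\[
1-k\,(2k)^{r(v)}\omega+(2k)^{r(v)+1}\omega>1~.
\]
In case (ii), let $P$ consist of $p$, $q$ and the classes of $b-2$ other items
of $C$. The load in dimension $(P,p,q,r)$ is $1+(r^p(u)-r(v))\omega>1$. Both
are impossible. So the items of $C$ are pairwise adjacent, and
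Lemma~\ref{Lem:clique} applies.
\end{proof}

\subsection{The Lower Bounds}

Theorem~\ref{The:cover} and Lemma~\ref{Lem:embed} together give our main
result.

\begin{theorem}
\label{The:main}
There is an absolute constant $c$ such that the following holds for every
$\alpha$ and every sufficiently large $D$. Consider either
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $\alpha$-bounded instances of \vbp, with $b=\ceil{1/\alpha}$, or
\item[(ii)] $\alpha$-bounded instances of precision $O(n)$, with
  $b=\floor{1/\alpha}+1$.
\end{enumerate}
Let $t=\floor{\frac1b\ln D-c\ln\ln D}$. Given such an instance and an integer
$N=\Omega(n)$, it is NP-hard to distinguish $\opt\le N$ from $\opt>tN$.
Consequently, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm
packs all these instances into $(t-1)\opt+o(n)$ bins.
\end{theorem}
\begin{proof}
Choose $c\geq1$ so that, for all $t\ge2$, the parameters of
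Theorem~\ref{The:cover} and Lemma~\ref{Lem:rank} satisfy
$k\Delta h\le e^tt^c$. For large $D$ we have $\max\set{2,b}\le t\le\ln D$.
Hence $b\le\Delta$ and
\[
(k\Delta)^bh\le(e^tt^c)^b\le D~.
\]
Apply the corresponding case of Lemma~\ref{Lem:embed} to an instance from
Theorem~\ref{The:cover}, and pad the vectors with zeros to dimension $D$. Note
that $N\ge n/k$.

In the Yes case $\opt\le N$, since subsets of configurations are
configurations. Conversely, suppose that the items are packed into at most
$tN$ bins. Replace each bin with more than $\Delta^2$ items by a set that
contains it. We get at most $tN$ sets, and they leave at most $\Delta^2tN$
elements uncovered. So in the No case $\opt>tN$.

For large $n$, an algorithm as in the statement uses at most
$(t-1)N+o(n)\le tN$ bins in the Yes case, and so it distinguishes the two
cases. Instances with bounded $n$ can be solved exactly.
\end{proof}

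Taking $\alpha=1$, we obtain the following.

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, for all sufficiently large $D$, every
polynomial-time algorithm for \vbp\ or for \mvbp\ has asymptotic approximation
ratio at least $\ln D-O(\ln\ln D)$.
\end{corollary}

The construction also bounds the integrality gap of~\eqref{LP}, with no
complexity assumption.

\begin{corollary}
In both settings of Theorem~\ref{The:main} there are instances with
arbitrarily large optimum for which $\opt>t\cdot\opt^*$.
\end{corollary}
\begin{proof}
Let $\eps$ be as in Section~\ref{Sec:cover}. Put $s=s'=\ceil{6/\eps}$ and
$K=K'=s^2\le\eps^{-4}$. Place independent random permutations on the edges of
the complete bipartite graph with $K$ vertices on each side. A fixed labeling
satisfies at least $\eps K^2$ edges with probability at most
$2^{-\eps K^2}<s^{-2K}$. So some choice of permutations has value at most
$\eps$. Run the reduction on any number of disjoint copies of this instance.
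As before, $\opt>tN$. Since the maps are permutations, each element lies in
exactly $s$ of the $sN$ sets. Giving each set weight $1/s$ shows that
$\opt^*\le N$.
\end{proof}

\section{Algorithms for Vector Bin Packing}
\label{Sec:alg}

In this section we match the bounds of Theorem~\ref{The:main} for $b\ge2$. The
plan is to round the items up to a small number of types, in a way that
increases the fractional optimum only by a factor $O(D^{1/b})$. Following
Bansal et al.~\cite{BCS09}, we sample $\frac1b\ln D\cdot\opt^*$ bins
from~\eqref{LP}, using the original sizes. This leaves about a $D^{-1/b}$
fraction of each type, which we pack into $O(\opt^*)$ bins using the rounded
sizes.

Call an item \emph{small} if all its sizes are at most $1/D$, and
\emph{large} otherwise. Small items are handled as in~\cite{CheKha04}. Let
$n'$ be their number, and let $\nu$ be the least positive integer that bounds
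their total size in every dimension. Then $\nu\le\opt^*+1$. The linear program
that assigns these items fractionally to $\nu$ bins is feasible, and a basic
solution has at most $n'+D\nu$ positive variables. So it splits at most $D\nu$
items, and these fit into $\nu$ more bins. Thus $2\opt^*+2$ bins suffice for
the small items. Until Theorem~\ref{The:upper} we assume that all items are
large, so that a configuration has at most $D^2$ items.

\subsection{Roundings of Order $b$}

For nonnegative weights $w_i$ and a set $R$ of items, let
\[
e_b(w,R)=\sum_{Q\subseteq R,~|Q|=b}~\prod_{i\in Q}w_i~.
\]
The next definition says that an overflow caused by the rounding needs $b$
items to act together.

\begin{definition}
A \emph{rounding} gives each item $i$ a vector $\ta_i\in[0,1]^D$, called its
\emph{type}, with $\ta_{id}\ge a_{id}$ for all $d$. A set $R$ \emph{overflows}
in dimension $d$ if $\sum_{i\in R}\ta_{id}>1$, and it is \emph{safe} if it
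overflows in no dimension. The rounding has \emph{order $b$ with constant
$\kappa\ge1$} if for every configuration $C$ and dimension $d$ there are
weights $w_i\ge0$ with $\sum_{i\in C}w_i\le\kappa$, such that
$e_b(w,R)\ge1$ for each $R\subseteq C$ that overflows in $d$.
\end{definition}

\begin{lemma}
\label{Lem:split}
Under a rounding of order $b\ge2$ with constant $\kappa$, every configuration
$C$ has a fractional cover by safe subsets of total weight at most
$9\kappa D^{1/b}$.
\end{lemma}
\begin{proof}
Let $w_{id}$ be the weights for $C$ and dimension $d$. At most
$\kappa D^{1/b}$ items have $\sum_dw_{id}>D^{1-1/b}$. Cover them by
singletons, which are safe.

Let $R$ contain each item of $C$ independently with probability
$p=D^{-1/b}/(4\kappa)$. Let $i$ be one of the remaining items, and condition on
$i\in R$. In dimension $d$, the terms of $e_b$ that avoid $i$ have total
expectation at most $(p\kappa)^b$. Those that contain $i$ have total
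expectation at most $w_{id}(p\kappa)^{b-1}$. By Markov's inequality,
\[
\Pr[R\text{ is not safe}\mid i\in R]
~\le~D(p\kappa)^b+D^{1-1/b}(p\kappa)^{b-1}~=~4^{-b}+4^{1-b}~<~\tfrac12~.
\]
Give each safe set $R_0$ the weight $\frac2p\Pr[R=R_0]$. This covers every
remaining item, and the total weight is at most $2/p=8\kappa D^{1/b}$.
\end{proof}

Suppose that we have such a rounding and that $\tau$ types occur. A
\emph{pattern} is a multiset of at most $D^2$ types whose sum is at most $1$
in each dimension. Algorithm~\ref{Alg} is stated with random choices, which we
remove in the analysis.

\begin{algorithm}[ht]
\begin{small}
\caption{}
\label{Alg}
\begin{algorithmic}[1]
\STATE Compute an optimal solution $x$ of~\eqref{LP}. Let $z$ be its value.
\STATE Draw $L=\ceil{\frac zb\ln D}$ configurations independently, taking $C$
  with probability $x_C/z$. Pack the items they cover into $L$ bins.
\STATE For each type $\sigma$, let $Y_\sigma$ be the number of unpacked items
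  of type $\sigma$.
\STATE Compute an optimal basic solution of the linear program that minimizes
  the number of patterns, subject to providing at least $Y_\sigma$ places for
  each type $\sigma$.
\STATE Round this solution up, and put the unpacked items in its places.
\end{algorithmic}
\end{small}
\end{algorithm}

\begin{theorem}
\label{The:alg}
Given a rounding of order $b\ge2$ with constant $\kappa$ and $\tau$ types,
Algorithm~\ref{Alg} can be implemented in deterministic polynomial time so that
it uses at most
\[
\Big(\frac{\ln D}b+9\kappa+1\Big)\opt^*+O_D(\tau)
\]
bins.
\end{theorem}
\begin{proof}
Both linear programs have at most $(n+1)^{D^2}$ variables. Note that
$z=\opt^*\ge1$. Let $n_\sigma$ be the number of items of type $\sigma$. An
item survives Step~2 with probability at most $(1-1/z)^L\le D^{-1/b}$, so
$\E Y_\sigma\le D^{-1/b}n_\sigma$.

Let $\Phi=\sum_\sigma(Y_\sigma-\E Y_\sigma)^2$. Changing one draw affects at
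most $2D^2$ items, so it moves the vector $(Y_\sigma)$ by at most $2D^2$ in
Euclidean norm. The Efron--Stein inequality gives $\E\Phi\le2LD^4$. Now $\Phi$
is a quadratic polynomial in the indicators of survival. Given the first $j$
draws, the probability that one or two specified items all survive is either
$0$ or $(1-\theta)^{L-j}$, where $\theta$ is the probability that a single
draw meets them. So we can compute conditional expectations of $\Phi$, and fix
the draws one by one to get $\Phi\le2LD^4$. Since $L\le(1+\ln D)z$, the
Cauchy--Schwarz and AM--GM inequalities then give
\[
\sum_\sigma|Y_\sigma-\E Y_\sigma|~\le~\sqrt{2\tau LD^4}
~\le~z+(1+\ln D)D^4\tau~.
\]

Apply Lemma~\ref{Lem:split} to each configuration in the support of $x$. This
gives a fractional choice of patterns, of total weight at most
$9\kappa D^{1/b}z$, with at least $n_\sigma$ places for each $\sigma$. Scale it
by $D^{-1/b}$, and provide for each excess $Y_\sigma-\E Y_\sigma>0$ by singleton
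patterns. This shows that the program of Step~4 has value at most
$(9\kappa+1)z+O_D(\tau)$. A basic solution has at most $\tau$ positive
variables, so rounding it up adds at most $\tau$ bins. Adding the $L$ bins of
Step~2 gives the bound.
\end{proof}

\subsection{Bounded Sizes and Bounded Precision}

It remains to construct the roundings.

\begin{lemma}
\label{Lem:round}
For an $\alpha$-bounded instance, the following roundings can be computed in
polynomial time. In both, the constant $\kappa$ depends only on $\alpha$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] If $\alpha<1$: a rounding of order $b=\ceil{1/\alpha}$ with
  $O_{D,\alpha}(1)$ types.
\item[(ii)] If $\alpha=1/B$ for an integer $B\ge1$ and the precision is $W$: a
  rounding of order $b=B+1$ with $O_{D,\alpha}(\log^DW)$ types.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi=\frac12(1-(b-1)\alpha)>0$ in case (i), and $\xi=\frac1{2B(B+1)}$ in
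case (ii). Put $\gamma=1/\ceil{D^2/\xi}$. Both roundings will increase each
size by at most $\gamma$.

Fix a configuration $C$, a dimension, and a set $R\subseteq C$ that overflows
in it. We omit the dimension from the notation. As $|R|\le D^2$, the original
total size of $R$ exceeds $1-\xi$. We use the following fact:
\begin{equation}
\label{Eq:spread}
\text{if any $b-1$ or fewer items of $R$ have total size at most $1-2\xi$,
then } e_b(a,R)\ge(\xi/b)^b.
\end{equation}
Indeed, $b!\,e_b(a,R)$ is the sum of the products of sizes over all sequences
of $b$ distinct items of $R$. After any proper prefix, the unused items have
total size at least $\xi$. So $b!\,e_b(a,R)\ge\xi^b$.

\emph{Case (i).} Round each size up to a multiple of $\gamma$. Since
$(b-1)\alpha=1-2\xi$, fact~\eqref{Eq:spread} applies. The weights
$w_i=(b/\xi)a_i$ show that the rounding has order $b$ with $\kappa=b/\xi$.

\emph{Case (ii).} Let $\Gamma$ consist of the following points, as far as they
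lie in $[0,1/B]$: the multiples of $\gamma$, the point $1/B$, and the points
$2^{-j}$ and $1/B-2^{-j}$ for $0\le j\le\ceil{\log_2(BW)}$. Round each size up
to the nearest point of $\Gamma$. There are at most
$|\Gamma|^D=O_{D,\alpha}(\log^DW)$ types. Each of $a_i$ and $1/B-a_i$ is either
zero or at least $1/(BW)$. Therefore
\begin{equation}
\label{Eq:geometric}
\ta_i\le2a_i\qquad\text{and}\qquad
\frac1B-\ta_i\ge\frac12\Big(\frac1B-a_i\Big)~.
\end{equation}

Call an item \emph{heavy} if $a_i>\frac1{B+1}$. The configuration $C$ has at
most $B$ heavy items. If it has fewer, let $v_i=a_i$ for all $i$. If it has
exactly $B$, let $1-\delta$ be their total size. Then let $v_i=1$ for the heavy
items and $v_i=a_i/\delta$ for the others. (If $\delta=0$, the others have size
zero, and we give them $v_i=0$.) In all cases $v_i\ge a_i$ and
$\sum_{i\in C}v_i\le b$.

If $R$ has fewer than $B$ heavy items, then any $B$ or fewer of its items have
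total size at most $\frac{B-1}B+\frac1{B+1}=1-2\xi$. So
$e_b(v,R)\ge(\xi/b)^b$ by~\eqref{Eq:spread}. Otherwise $R$ has $B$ heavy items,
and by~\eqref{Eq:geometric} their rounded total size is at most $1-\delta/2$.
The other items of $R$ then have rounded total size more than $\delta/2$, and
hence original total size more than $\delta/4$. In particular $\delta>0$. The
terms formed by the $B$ heavy items and one other item give
$e_b(v,R)\ge\frac14\ge(\xi/b)^b$. Thus the weights $w_i=(b/\xi)v_i$ show that
the rounding has order $b$ with $\kappa=b^2/\xi$.
\end{proof}

\begin{theorem}
\label{The:upper}
For all $D$ and $\alpha$ there are deterministic polynomial-time algorithms
that pack
\begin{enumerate}
\item[(i)] every $\alpha$-bounded instance into
  $\displaystyle\Big(\frac{\ln D}{\ceil{1/\alpha}}+O_\alpha(1)\Big)\opt^*
  +O_{D,\alpha}(1)$ bins, and
\item[(ii)] every $\alpha$-bounded instance of precision $W$ into
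  \[
  \Big(\frac{\ln D}{\floor{1/\alpha}+1}+O_\alpha(1)\Big)\opt^*
  +O_{D,\alpha}(\log^DW)\quad\text{bins.}
  \]
\end{enumerate}
\end{theorem}
\begin{proof}
For $\alpha=1$, part (i) is the known bound $(\ln2D+1)\opt^*+2$, see~\cite{PR09}.
For $\alpha<1$, pack the small items separately, and apply
Theorem~\ref{The:alg} and Lemma~\ref{Lem:round}(i) to the large ones. If
$1/\alpha$ is an integer, part (ii) follows in the same way from
Lemma~\ref{Lem:round}(ii). Otherwise $\floor{1/\alpha}+1=\ceil{1/\alpha}$, and
part (ii) follows from part (i).
\end{proof}

Finally, the additive terms can be traded for running time.

\begin{corollary}
For every $\alpha<1$, the absolute ratio $\frac12\ln D+O_\alpha(1)$ is
achievable in polynomial time on $\alpha$-bounded instances. The absolute ratio
$\frac12\ln D+O(1)$ is achievable in quasi-polynomial time on all instances of
precision $2^{\mathrm{polylog}\,n}$.
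\end{corollary}
\begin{proof}
Use Theorem~\ref{The:upper}(i) for the first claim, and
Theorem~\ref{The:upper}(ii) with $\alpha=1$ for the second. Let $A$ be the
additive term, which is constant or polylogarithmic, respectively. If there are
at least $D^2A$ large items, then $A\le\opt$ and we are done. Otherwise pack
the large items optimally, by dynamic programming over their at most $2^{D^2A}$
subsets, and pack the small items into $2\opt^*+2\le4\opt$ further bins.
\end{proof}

Thus the lower bound $\ln D-O(\ln\ln D)$ needs both unusual features of our
construction. It needs sizes arbitrarily close to $1$ unless
$\mathrm P=\mathrm{NP}$, and it needs more than polylogarithmically many bits
of precision unless NP has quasi-polynomial-time algorithms.

{\small
\begin{thebibliography}{99}

\bibitem{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
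{\em Journal of the ACM}, 45(3):501--555, 1998.

\bibitem{ACKS13}
Y.~Azar, I.~R. Cohen, S.~Kamara, and F.~B. Shepherd.
Tight bounds for online vector bin packing.
In {\em 45th ACM Symposium on Theory of Computing}, 2013.

\bibitem{BCS09}
N.~Bansal, A.~Caprara, and M.~Sviridenko.
A new approximation method for set covering problems, with applications to
multidimensional bin packing.
{\em SIAM Journal on Computing}, 39(4):1256--1278, 2009.

\bibitem{BEK16}
N.~Bansal, M.~Eli\'a\v{s}, and A.~Khan.
Improved approximation for vector bin packing.
In {\em 27th ACM-SIAM Symposium on Discrete Algorithms}, 2016.

\bibitem{CheKha04}
C.~Chekuri and S.~Khanna.
On multidimensional packing problems.
{\em SIAM Journal on Computing}, 33(4):837--851, 2004.

\bibitem{CKPT17}
H.~I. Christensen, A.~Khan, S.~Pokutta, and P.~Tetali.
Approximation and online algorithms for multidimensional bin packing: A survey.
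{\em Computer Science Review}, 24:63--79, 2017.

\bibitem{CH77}
V.~Chv\'atal and P.~L. Hammer.
Aggregation of inequalities in integer programming.
{\em Annals of Discrete Mathematics}, 1:145--162, 1977.

\bibitem{Deza74}
M.~Deza.
Solution d'un probl\`eme de Erd\H{o}s--Lov\'asz.
{\em Journal of Combinatorial Theory, Series B}, 16:166--167, 1974.

\bibitem{DKM24}
I.~Doron-Arad, A.~Kulik, and P.~Manurangsi.
Fine grained lower bounds for multidimensional knapsack.
arXiv:2407.10146, 2024.

\bibitem{FV98}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint
satisfaction.
{\em SIAM Journal on Computing}, 28(1):57--104, 1998.

\bibitem{Feige98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
{\em Journal of the ACM}, 45(4):634--652, 1998.

\bibitem{FerLue81}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\eps$ in linear time.
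{\em Combinatorica}, 1(4):349--355, 1981.

\bibitem{FMM22}
M.~C. Francis, A.~Majumder, and R.~Mathew.
Bounding threshold dimension: realizing graphic Boolean functions as the AND of
majority gates.
arXiv:2202.12325, 2022.

\bibitem{FK86}
Z.~F\"uredi and J.~Kahn.
On the dimensions of ordered sets of bounded degree.
{\em Order}, 3:15--20, 1986.

\bibitem{GL17}
V.~Guruswami and E.~Lee.
Inapproximability of $H$-transversal/packing.
{\em SIAM Journal on Discrete Mathematics}, 31(3):1552--1571, 2017.

\bibitem{KMS23}
A.~Kulik, M.~Mnich, and H.~Shachnai.
Improved approximations for vector bin packing via iterative randomized
rounding.
In {\em 64th IEEE Symposium on Foundations of Computer Science}, 2023.
arXiv:2205.12828.

\bibitem{KAR00}
V.~S.~A. Kumar, S.~Arya, and H.~Ramesh.
Hardness of set cover with intersection 1.
In {\em 27th International Colloquium on Automata, Languages and Programming},
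2000.

\bibitem{Kun13}
G.~Kun.
Constraints, MMSNP and expander relational structures.
{\em Combinatorica}, 33(3):335--347, 2013.

\bibitem{LY94}
C.~Lund and M.~Yannakakis.
On the hardness of approximating minimization problems.
{\em Journal of the ACM}, 41(5):960--981, 1994.

\bibitem{Moshkovitz15}
D.~Moshkovitz.
The projection games conjecture and the NP-hardness of $\ln n$-approximating
set-cover.
{\em Theory of Computing}, 11:221--235, 2015.

\bibitem{PR09}
B.~Patt-Shamir and D.~Rawitz.
Vector bin packing with multiple-choice.
Extended abstract, arXiv, October 2009.

\bibitem{Ray21}
A.~Ray.
There is no APTAS for 2-dimensional vector bin packing: Revisited.
arXiv:2104.13362, 2021.

\bibitem{Raz98}
R.~Raz.
A parallel repetition theorem.
{\em SIAM Journal on Computing}, 27(3):763--803, 1998.

\bibitem{Sandeep21}
S.~Sandeep.
Almost optimal inapproximability of multidimensional packing problems.
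In {\em 62nd IEEE Symposium on Foundations of Computer Science}, 2021.
arXiv:2101.02854.

\bibitem{Srinivasan99}
A.~Srinivasan.
Improved approximation guarantees for packing and covering integer programs.
{\em SIAM Journal on Computing}, 29(2):648--670, 1999.

\bibitem{Trevisan01}
L.~Trevisan.
Non-approximability results for optimization problems on bounded degree
instances.
In {\em 33rd ACM Symposium on Theory of Computing}, 2001.

\bibitem{Woeginger97}
G.~J. Woeginger.
There is no asymptotic PTAS for two-dimensional vector packing.
{\em Information Processing Letters}, 64(6):293--297, 1997.

\end{thebibliography}
}

\end{document}
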